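\documentclass[reqno]{amsart}

\usepackage{a4wide}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{bbm}
\numberwithin{equation}{section}
\usepackage[colorlinks,citecolor=green,linkcolor=red]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\1}{\mathbbm 1}
\newcommand{\limi}{\varliminf}
\newcommand{\lims}{\varlimsup}
\newcommand{\LIP}{{\rm LIP}}
\newcommand{\lip}{{\rm lip}}
\newcommand{\loc}{{\rm loc}}
\renewcommand{\P}{{\sf P}}
\newcommand{\fr}{\penalty-20\null\hfill\(\blacksquare\)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the decomposition theorem]
{A short proof of the decomposition theorem for sets of finite perimeter
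in doubling metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof that, in a doubling metric measure space with a weak
\((1,1)\)-Poincar\'{e} inequality, every set of finite perimeter splits uniquely
into at most countably many maximal indecomposable sets. The components are
defined explicitly, as classes of points that are not separated by a dense
sequence of perimeter-preserving cuts. The argument starts from the definition
of perimeter. It needs no isotropicity, no structure theory of the boundary,
and no compactness theorem.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
A set of finite perimeter is called \emph{indecomposable} if it cannot be cut into
two parts of positive measure without creating new perimeter. In \(\R^n\), each set
of finite perimeter is made of countably many such sets, in an essentially unique
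way. This result has its origin in Federer's theory of integral currents
\cite[4.2.25]{Federer69}. Proofs for sets were given by B.\ Kirchheim
\cite{Kirchheim98} and by L.\ Ambrosio, V.\ Caselles, S.\ Masnou, and J.-M.\ Morel
\cite{ACMM01}.

P.\ Bonicatto, E.\ Pasqualetto, and T.\ Rajala \cite[Theorem 2.14]{BPR20} extended
this \emph{decomposition theorem} to complete doubling spaces with a weak
\((1,1)\)-Poincar\'{e} inequality (\emph{PI spaces}), under a further hypothesis
called isotropicity. They gave two proofs, one variational and one based on
Lyapunov's convexity theorem. Both use Ambrosio's representation of the perimeter
measure \cite{Ambrosio02} and the relative isoperimetric inequality of
\cite{Miranda03}. Both reach unbounded sets by decomposing inside balls and then
gluing. P.\ Lahti \cite[Theorem 1.1]{Lahti23} removed isotropicity: he kept the
variational proof and the gluing, and reproved the lemmas behind them through an
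analysis of weak upper gradients along almost optimal sequences. More recently,
Bonicatto, Lahti, and Pasqualetto \cite{BLP25} obtained another proof from the
theory of the \(1\)-fine topology, for PI spaces with the two-sidedness property.
An application of the theorem to BV functions can be found in \cite{BLP26}.
\medskip

The purpose of this note is to prove the decomposition theorem on every PI space
(Theorem \ref{thm:decomposition}) by an elementary argument. Given a set \(E\) of
finite perimeter, call \(F\subset E\) a \emph{piece} of \(E\) if
\(\P(E)=\P(F)+\P(E\setminus F)\). We take a dense sequence of pieces and declare two
points of \(E\) equivalent when no term of the sequence separates them. The classes
of positive measure turn out to be the components of \(E\). Two observations make
this work.

The first is that a piece of \(E\) cuts every subset of \(E\) of finite perimeter at
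no cost (Lemma \ref{lem:restriction}). This is the fact for which \cite{BPR20} needs
isotropicity and \cite{Lahti23} needs upper gradients. It follows by adding two
instances of the inequality \(\P(A\cap B)+\P(A\cup B)\leq\P(A)+\P(B)\). The second is
that the Poincar\'{e} inequality, summed over a cover by balls of radius \(r\), bounds
the measure of the union of all negligible classes by \(c\,r\,\P(E)\). Letting
\(r\to 0\) shows that this union is negligible too. Sets that are unbounded, or have
infinite measure, require no separate treatment.

Section \ref{s:preliminaries} contains the standard facts that we use, with proofs.
Section \ref{s:decomposition} contains the proof of the theorem, and ends with an
account of the ideas borrowed from earlier work (Remark \ref{rmk:comparison}).

\section{Preliminaries}\label{s:preliminaries}
\subsection{PI spaces}
Throughout, \((\X,\sfd)\) is a complete separable metric space and \(\mm\) is a
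non-zero, locally finite Borel measure on it. Balls are open and all sets are Borel.
Given \(f\) in the space \(\LIP_\loc(\X)\) of locally Lipschitz functions, we put
\[
\lip(f)(x)\coloneqq\lims_{y\to x}\frac{|f(y)-f(x)|}{\sfd(y,x)},
\]
with \(\lip(f)(x)\coloneqq 0\) at isolated points. The mean of \(f\) over a ball \(B\)
is denoted by \(f_B\).

\begin{definition}[PI space]
The triple \((\X,\sfd,\mm)\) is a \emph{PI space} if there are constants
\(C_D,\lambda\geq 1\) and \(C_P>0\) such that, for all \(x\in\X\), \(r>0\), and
\(f\in\LIP_\loc(\X)\),
\begin{align}
\mm\big(B_{2r}(x)\big)&\leq C_D\,\mm\big(B_r(x)\big),\label{eq:doubling}\\
\int_{B_r(x)}\big|f-f_{B_r(x)}\big|\,\d\mm
&\leq C_P\,r\int_{B_{\lambda r}(x)}\lip(f)\,\d\mm.\label{eq:Poincare}
\end{align}
\end{definition}
In \cite{BPR20,Lahti23} the Poincar\'{e} inequality is required for all upper
gradients of \(f\). That requirement implies \eqref{eq:Poincare}, because \(\lip(f)\)
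is an upper gradient of \(f\); see \cite[Section 6.2]{HKST15}.

From now on \((\X,\sfd,\mm)\) is a PI space. By \eqref{eq:doubling}, balls have positive
finite measure and are totally bounded, hence relatively compact. Convergence in
\(L^1_\loc(\mm)\) is thus \(L^1\)-convergence on every ball, and \(L^1_\loc(\mm)\) is
metrisable and separable.

\subsection{Sets of finite perimeter}
We use the definition of Miranda \cite{Miranda03}, as in \cite{BPR20}. Only the
perimeter in the whole space will be needed.

\begin{definition}[Perimeter]
The \emph{perimeter} of a set \(E\subset\X\) is
\[
\P(E)\coloneqq\inf\bigg\{\limi_{n\to\infty}\int\lip(f_n)\,\d\mm\;\bigg|\;
(f_n)_n\subset\LIP_\loc(\X),\;f_n\to\1_E\text{ in }L^1_\loc(\mm)\bigg\}.
\]
\end{definition}
Clearly \(\P(\emptyset)=0\), and \(\P(E)\) does not change if \(E\) is modified on a
null set. By a diagonal argument, there is a sequence \(f_n\to\1_E\) as above with
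\(\int\lip(f_n)\,\d\mm\to\P(E)\). Truncation does not increase \(\lip(f_n)\), so we can
also ask that \(0\leq f_n\leq 1\). We call such a sequence \emph{optimal} for \(E\).

\begin{proposition}[Basic properties of the perimeter]\label{prop:basic}
The following properties hold:
\begin{itemize}
\item[\(\rm i)\)] \textsc{Lower semicontinuity.} If \(\1_{E_n}\to\1_E\) in
\(L^1_\loc(\mm)\), then \(\P(E)\leq\limi_n\P(E_n)\).
\item[\(\rm ii)\)] \textsc{Submodularity.} For all \(E,F\subset\X\) we have
\(\P(E\cap F)+\P(E\cup F)\leq\P(E)+\P(F)\).
\item[\(\rm iii)\)] \textsc{Subadditivity.} For every finite or countable family
\(\{E_i\}_i\) we have \(\P(\bigcup_i E_i)\leq\sum_i\P(E_i)\).
\end{itemize}
\end{proposition}
\begin{proof}
Item i) follows by diagonalising optimal sequences for the sets \(E_n\). To prove ii),
let \((f_n)_n\) and \((g_n)_n\) be optimal for \(E\) and \(F\). Then
\(u_n\coloneqq f_n g_n\to\1_{E\cap F}\) and
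\(v_n\coloneqq 1-(1-f_n)(1-g_n)\to\1_{E\cup F}\) in \(L^1_\loc(\mm)\), and
\[
\lip(u_n)\leq g_n\,\lip(f_n)+f_n\,\lip(g_n),\qquad
\lip(v_n)\leq(1-g_n)\,\lip(f_n)+(1-f_n)\,\lip(g_n).
\]
Hence \(\lip(u_n)+\lip(v_n)\leq\lip(f_n)+\lip(g_n)\), and it suffices to integrate and
let \(n\to\infty\). Item iii) follows from ii) for finite families, and then from i)
for countable ones.
\end{proof}

The doubling and Poincar\'{e} inequalities enter the proof through the next estimate.

\begin{lemma}[Poincar\'{e} inequality on a cover]\label{lem:cover}
There is a constant \(c>0\) with the following property. For each \(r>0\), the space
\(\X\) is covered by at most countably many balls \(B_j\) such that
\begin{equation}\label{eq:cover}
\sum_j\frac{\mm(B_j\cap F)\,\mm(B_j\setminus F)}{\mm(B_j)}\leq c\,r\,\P(F)
\quad\text{ for every set }F\subset\X.
\end{equation}
\end{lemma}
\begin{proof}
Take a maximal family of points \(x_j\) at mutual distance at least \(r\). It is at most
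countable, the balls \(B_j\coloneqq B_r(x_j)\) cover \(\X\), and the balls
\(B_{r/2}(x_j)\) are disjoint. Fix \(k\in\N\) with \(2^k\geq 6\lambda\) and put
\(N\coloneqq C_D^k\). If \(y\in B_{\lambda r}(x_j)\), then
\[
B_{r/2}(x_j)\subset B_{2\lambda r}(y)\subset B_{3\lambda r}(x_j),
\]
so by \eqref{eq:doubling} the first ball carries at least a fraction \(1/N\) of the
measure of the second. Therefore no point \(y\) lies in more than \(N\) of the balls
\(B_{\lambda r}(x_j)\). Summing \eqref{eq:Poincare} over \(j\), we get
\[
\sum_j\int_{B_j}|f-f_{B_j}|\,\d\mm\leq N\,C_P\,r\int\lip(f)\,\d\mm
\quad\text{ for every }f\in\LIP_\loc(\X).
\]
Along an optimal sequence for \(F\), the \(j\)-th term on the left converges to
\[
\int_{B_j}\big|\1_F-(\1_F)_{B_j}\big|\,\d\mm
=2\,\frac{\mm(B_j\cap F)\,\mm(B_j\setminus F)}{\mm(B_j)}.
\]
Fatou's lemma now gives \eqref{eq:cover} with \(c\coloneqq N\,C_P/2\).
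\end{proof}

\section{Decomposition of a set of finite perimeter}\label{s:decomposition}
\subsection{Pieces and their basic properties}
Partitions will be understood up to \(\mm\)-null sets.

\begin{definition}[Pieces and indecomposable sets]
Let \(E\subset\X\) satisfy \(\P(E)<+\infty\). A set \(F\subset E\) is a \emph{piece} of
\(E\) if
\[
\P(E)=\P(F)+\P(E\setminus F).
\]
The set \(E\) is \emph{indecomposable} if each of its pieces \(F\) satisfies
\(\mm(F)=0\) or \(\mm(E\setminus F)=0\).
\end{definition}

\begin{remark}\label{rmk:partition}{\rm
Let \(\P(E)<+\infty\), and let \(\{G_k\}_k\) be a finite or countable partition of \(E\)
with \(\sum_k\P(G_k)\leq\P(E)\). Then equality holds and each \(G_k\) is a piece of
\(E\). Indeed, by subadditivity,
\[
\P(E)\leq\P(G_k)+\P(E\setminus G_k)\leq\sum\nolimits_\ell\P(G_\ell)\leq\P(E).
\]
\fr}\end{remark}

\begin{lemma}[Restriction of pieces]\label{lem:restriction}
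Let \(A\subset E\) be sets of finite perimeter and let \(F\) be a piece of \(E\). Then
\(A\cap F\) is a piece of \(A\). In particular, if \(A\) is indecomposable and
\(\mm(A\cap F)>0\), then \(\mm(A\setminus F)=0\).
\end{lemma}
\begin{proof}
Apply submodularity first to \(A\) and \(F\), and then to \(A\cup F\) and
\(E\setminus F\):
\[\begin{split}
\P(A\cap F)+\P(A\cup F)&\leq\P(A)+\P(F),\\
\P(A\setminus F)+\P(E)&\leq\P(A\cup F)+\P(E\setminus F).
\end{split}\]
All the terms are finite. Adding the two lines and using
\(\P(F)+\P(E\setminus F)=\P(E)\), we obtain
\(\P(A\cap F)+\P(A\setminus F)\leq\P(A)\). The opposite inequality is subadditivity.
\end{proof}

\subsection{Decomposition theorem}
We can now state and prove the result.

\begin{theorem}[Decomposition theorem]\label{thm:decomposition}
Let \((\X,\sfd,\mm)\) be a PI space and let \(E\subset\X\) have finite perimeter. Then
\(E\) admits a finite or countable partition \(\{E_i\}_{i\in I}\) into indecomposable
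sets of positive measure such that
\[
\P(E)=\sum_{i\in I}\P(E_i).
\]
This partition is unique, up to null sets and relabelling. Its members are maximal:
every indecomposable set \(A\subset E\) with \(\mm(A)>0\) satisfies
\(\mm(A\setminus E_i)=0\) for exactly one \(i\in I\).
\end{theorem}
\begin{proof}
We may assume \(\mm(E)>0\), since otherwise \(I=\emptyset\) is the only possibility.
\smallskip

\noindent\textsc{Construction.}
As \(L^1_\loc(\mm)\) is metrisable and separable, there are pieces \(F_1,F_2,\ldots\) of
\(E\) whose characteristic functions are dense among those of all pieces of \(E\).
For \(x\in E\) and \(n\geq 0\), let
\[
C_n(x)\coloneqq\big\{y\in E\;\big|\;\1_{F_k}(y)=\1_{F_k}(x)
\text{ whenever }1\leq k\leq n\big\},\qquad
C(x)\coloneqq\bigcap_{n\geq 0}C_n(x).
\]
For each \(n\), the sets \(C_n(x)\) form a finite partition \(\mathcal P_n\) of \(E\).
We have \(\mathcal P_0=\{E\}\), and \(\mathcal P_{n+1}\) is obtained by cutting each
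\(C\in\mathcal P_n\) into \(C\cap F_{n+1}\) and \(C\setminus F_{n+1}\). Thus, by
induction and Lemma \ref{lem:restriction},
\begin{equation}\label{eq:finite_stage}
\sum_{C\in\mathcal P_n}\P(C)=\P(E)\quad\text{ for every }n\geq 0.
\end{equation}
The classes \(C(x)\) are Borel sets, and any two of them are equal or disjoint. Since
\(\mm\) is \(\sigma\)-finite, at most countably many have positive measure. Call these
\(\{E_i\}_{i\in I}\), and put \(D\coloneqq E\setminus\bigcup_{i\in I}E_i\).
\smallskip

\noindent\textsc{The remainder \(D\) is negligible.}
Fix \(r>0\) and take the balls \(B_j\) of Lemma \ref{lem:cover}. For every \(n\) we have
\[
\sum_j\int_{B_j\cap D}\frac{\mm\big(B_j\setminus C_n(x)\big)}{\mm(B_j)}\,\d\mm(x)
\leq\sum_{C\in\mathcal P_n}\sum_j\frac{\mm(B_j\cap C)\,\mm(B_j\setminus C)}{\mm(B_j)}
\leq c\,r\,\P(E),
\]
where the last inequality follows from \eqref{eq:cover} and \eqref{eq:finite_stage}.
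If \(x\in D\), then \(C_n(x)\) decreases to the null set \(C(x)\), so the integrand
increases to \(1\) as \(n\to\infty\). By monotone convergence,
\[
\mm(D)\leq\sum_j\mm(B_j\cap D)\leq c\,r\,\P(E).
\]
Letting \(r\to 0\) gives \(\mm(D)=0\). Hence \(\{E_i\}_{i\in I}\) is a partition of
\(E\). (Adding \(D\) to one of its members would turn it into an exact partition.)
\smallskip

\noindent\textsc{Additivity.}
Pick a point \(x_i\in E_i\) for each \(i\in I\), and let \(J\subset I\) be finite. The
sets \(C_n(x_i)\) with \(i\in J\) decrease to \(E_i\), and for large \(n\) they are
distinct members of \(\mathcal P_n\). By lower semicontinuity and
\eqref{eq:finite_stage},
\[
\sum_{i\in J}\P(E_i)\leq\limi_{n\to\infty}\sum_{i\in J}\P\big(C_n(x_i)\big)\leq\P(E).
\]
Since \(J\) is arbitrary, Remark \ref{rmk:partition} shows that
\(\sum_{i\in I}\P(E_i)=\P(E)\) and that each \(E_i\) is a piece of \(E\).
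\smallskip

\noindent\textsc{Indecomposability.}
Let \(F\) be a piece of \(E_i\). Replacing \(E_i\) by \(F\) and \(E_i\setminus F\) in our
partition leaves the sum of the perimeters unchanged, so \(F\) is a piece of \(E\) by
Remark \ref{rmk:partition}. Therefore \(\1_F\) is a limit in \(L^1_\loc(\mm)\) of
functions \(\1_{F_k}\). Each of these is constant on \(E_i\), by the definition of the
classes. It follows that \(\1_F\) is \(\mm\)-a.e.\ constant on \(E_i\), that is,
\(\mm(F)=0\) or \(\mm(E_i\setminus F)=0\).
\smallskip

\noindent\textsc{Maximality.}
Let \(A\subset E\) be indecomposable with \(\mm(A)>0\), and choose \(i\in I\) with
\(\mm(A\cap E_i)>0\). As \(E_i\) is a piece of \(E\), Lemma \ref{lem:restriction} gives
\(\mm(A\setminus E_i)=0\). No other index has this property, because the sets \(E_i\)
are disjoint.
\smallskip

\noindent\textsc{Uniqueness.}
Let \(\{G_k\}_k\) be another partition as in the statement. By Remark
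\ref{rmk:partition}, the sets \(G_k\) are indecomposable pieces of \(E\), as are the sets
\(E_i\). If \(\mm(E_i\cap G_k)>0\), then Lemma \ref{lem:restriction} yields both
\(\mm(E_i\setminus G_k)=0\) and \(\mm(G_k\setminus E_i)=0\). Each member of either
partition meets some member of the other in positive measure, so the two partitions
agree up to null sets.
\end{proof}

\begin{remark}\label{rmk:comparison}{\rm
We record how the argument is related to earlier ones.
\begin{itemize}
\item[\(\rm i)\)] The statement of Lemma \ref{lem:restriction} is a case of
\cite[Lemma 2.8]{BPR20} for isotropic spaces, and of \cite[Proposition 3.1]{Lahti23} in
general. The proof given here is a standard manipulation for submodular functions on
finite sets, familiar as the monotonicity of local connectivity in matroid theory.
See \cite[Chapter 8]{Oxley11}, and \cite{Cunningham83} for decompositions of such
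functions. Maximality and uniqueness are deduced from the lemma essentially as in
\cite{ACMM01,BPR20}.
\item[\(\rm ii)\)] The closest predecessor of the existence proof is
\cite[Section 4]{BPR20}, which follows \cite{Kirchheim98}. There, for bounded \(E\), the
pieces are shown to form a \(\sigma\)-algebra. A non-atomic part is then excluded by
splitting it into small sets with Lyapunov's theorem and summing the relative
isoperimetric inequality over them. A superlinear estimate of isoperimetric type is
also the key to \cite{ACMM01} and to the abstract principle of \cite{GM22}. We keep the
idea of summing an inequality over a fine partition, but the linear estimate
\eqref{eq:cover} is enough, and the partitions \(\mathcal P_n\) are available from the
start. The definition of \(C(x)\) imitates that of a quasi-component in topology, with
pieces in the role of clopen sets.
\item[\(\rm iii)\)] Proposition \ref{prop:basic} is well known, see
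\cite[Proposition 4.7]{Miranda03}, and its proof by products is the classical one
\cite[Proposition 3.38]{AFP00}. The covering argument in Lemma \ref{lem:cover} is
routine in doubling spaces.
\end{itemize}
The Poincar\'{e} inequality was used only to show that \(\mm(D)=0\). According to
\cite[Example 2.16]{BPR20}, it cannot be replaced by a \((1,p)\)-Poincar\'{e} inequality
with \(p>1\).
\fr}\end{remark}

\end{document}
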